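\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Return times and scaling limits\\ for the recurrent tree-builder random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

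\begin{document}
\maketitle

\begin{abstract}
The biased Tree Builder Random Walk (TBRW) attaches a random number of leaves, of mean $m$, to its position at each step, and has a bias $\rho$ towards the root. Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh proved that it is recurrent exactly when $\rho\ge 1+2m$. They asked for its height at the threshold, where simulations suggested the order $\sqrt n$.

We show that the critical height is never of order $\sqrt n$. If the number of leaves has finite variance, the order is $\sqrt{n/\log n}$, and the rescaled height converges, jointly with the tree, to a reflected Brownian motion with an explicit coefficient. Heavy tails lead to stable height processes.

We also make both recurrent cases of the phase transition quantitative. We find the exact tail of the return times at the threshold. Above it, we find their critical moment exponent and the exact logarithmic growth rate of the height of the tree.
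\end{abstract}

\noindent\textbf{AMS Classification 2020:} Primary 60K35; 60F17. Secondary 60J80; 05C80.

\section{Introduction}

The Tree Builder Random Walk (TBRW) moves on a tree which it enlarges by attaching leaves to the vertices that it visits \cite{FIORR,IRVZ}. With i.i.d.\ numbers of leaves and no bias, it escapes at linear speed \cite{FIORR,IRVZ,Rib} and its renewal times have exponential tails \cite{AR}. Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh \cite{BCCLS} discovered that a bias towards the root creates a recurrent phase, and located its boundary. This phase, and above all its boundary, is the subject of the present paper.

The model has two parameters: a number $\rho>0$ and a law $\nu$ on $\N=\{0,1,\dots\}$. We write $\xi$ for a variable of law $\nu$, and assume throughout that $m:=\E[\xi]\in(0,\infty)$. The tree $\T_0$ is reduced to its root $o$, and $S_0=o$. One passes from time $n$ to time $n+1$ in two stages.
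\begin{itemize}
\item An independent number of leaves, of law $\nu$, is attached to $S_n$. This gives $\T_{n+1}$.
\item If $S_n$ now has $j$ children, the walker jumps to each of them with probability $1/(j+\rho)$, and to the father of $S_n$ with probability $\rho/(j+\rho)$. The root carries a loop and is its own father.
\end{itemize}
Let $|v|$ be the height of a vertex $v$, let $|\T_n|=\max_{v\in\T_n}|v|$, and let $\tau_k$ be the time of the $k$-th crossing of the loop. The main result of \cite{BCCLS}, Theorem 1.1 there, is the following trichotomy. If $\rho<1+2m$, the walk is transient. If $\rho=1+2m$, every $\tau_k$ is a.s.\ finite and has infinite mean. If $\rho>1+2m$, every $\tau_k$ has finite mean.

Our first theorem sharpens the last two statements. For $y\in[0,1]$, set
\begin{equation}\label{eq:chi}
\psi(y):=\E[(1-y)^\xi]-1+my,\qquad \chi(y):=my^2+\psi(y).
\end{equation}
For $\alpha\in(1,2]$, we say that $(\mathrm H_\alpha)$ holds if $\chi$ is regularly varying at $0$ with index $\alpha$. This is the case when $\nu$ is in the domain of attraction of a stable law of index $\alpha$ \cite[Theorem 8.1.6]{BGT}. In particular, $(\mathrm H_2)$ holds when $\E[\xi^2]<\infty$. The statement involves a positive function $h$, which depends only on $\rho$ and is given by the series \eqref{eq:h}, and a sequence $\eps_n\to0$, defined in \eqref{eq:Psi}.

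\begin{theorem}\label{thm:return}
Let $k\ge1$.
\begin{itemize}
\item[(a)] Suppose that $\rho=1+2m$. If $\E[\xi^2]<\infty$, then
\[
\P(\tau_k>n)\underset{n\to\infty}{\sim}\frac{h(k)}{\sqrt{2\pi\,\E[\xi(\xi+1)]\;n\log n}}.
\]
More generally, $1-\E[e^{-\tau_k/n}]\sim h(k)\eps_n$ for every $\nu$. Under $(\mathrm H_\alpha)$, the sequence $\eps_n$ is regularly varying with index $-1/\alpha$, and $\P(\tau_k>n)\sim h(k)\eps_n/\Gamma(1-1/\alpha)$.
\item[(b)] Suppose that $\rho>1+2m$ and let $p_c:=(\rho-1)/m>2$. For every $p\ge1$ with $p\ne p_c$,
\[
\E[\tau_k^p]<\infty\quad\Longleftrightarrow\quad p<p_c\ \text{ and }\ \E[\xi^p]<\infty .
\]
\end{itemize}
\end{theorem}

Question 1.5 of \cite{BCCLS} asks for the sizes of $|S_n|$ and $|\T_n|$ when $\rho=1+2m$, and reports simulations pointing to the order $\sqrt n$. The next theorem answers this question. Set
\[
\theta:=\prod_{j\ge1}\frac{\rho^j-1}{\rho^j+1}.
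\]
For a continuous function $f\ge0$, let $\mathrm{Tree}(f)$ be the real tree coded by $f$ on $[0,1]$. It is the quotient of $[0,1]$ by the pseudo-distance $f(s)+f(t)-2\min_{[s,t]}f$, rooted at $0$. We write $c\,\T_n$ for the tree $\T_n$ with edges of length $c$. Paths are compared locally uniformly, and trees in the pointed Gromov--Hausdorff distance.

\begin{theorem}\label{thm:scaling}
Suppose that $\rho=1+2m$.
\begin{itemize}
\item[(a)] If $\E[\xi^2]<\infty$, then, with $B$ a standard Brownian motion and $\sigma:=m\theta/\sqrt{\E[\xi(\xi+1)]}$,
\[
\sqrt{\frac{\log n}{n}}\,\Big((|S_{\floor{nt}}|)_{t\ge0},\ \T_n\Big)\ \xrightarrow[n\to\infty]{\rm law}\ \Big((\sigma|B_t|)_{t\ge0},\ \mathrm{Tree}(\sigma|B|)\Big).
\]
\item[(b)] Under $(\mathrm H_\alpha)$, with $\sH$ the height process of the stable branching mechanism $z\mapsto z^\alpha$ \cite{DLG},
\[
\frac1{m\theta\, n\eps_n}\Big((|S_{\floor{nt}}|)_{t\ge0},\ \T_n\Big)\ \xrightarrow[n\to\infty]{\rm law}\ \Big((\sH_t)_{t\ge0},\ \mathrm{Tree}(\sH)\Big).
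\]
\item[(c)] For every $\nu$, the sequence $|\T_n|\sqrt{(\log n)/n}$ is tight. If $\E[\xi^2]=\infty$, it tends to $0$ in probability.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item In case (a), the pair $(|S_n|,|\T_n|)$ divided by $\sigma\sqrt{n/\log n}$ converges in law to $(|B_1|,\max_{[0,1]}|B|)$. The rescaled diameter of $\T_n$ converges as well. For the parameters $\nu=\delta_1$, $\rho=3$ simulated in \cite{BCCLS}, one finds $\sigma\approx0.253$.
\item By (c), the moment assumption in (a) is necessary, and no law $\nu$ gives the order $\sqrt n$.
\item Here is the heuristic reason for the logarithm. By Lemma \ref{lem:stat}, a typical vertex has about $e^{mT}$ children, where $T$ is exponential of rate $\rho-1$. Degrees therefore have tail exponent $p_c$, even for bounded $\xi$. At the threshold $p_c=2$, so their variance diverges logarithmically.
\end{itemize}
\end{remark}

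Above the threshold, \cite[Theorem 1.4]{BCCLS} places $|\T_n|$ between two multiples of $\log n$. We identify the limit of the ratio.

\begin{theorem}\label{thm:log}
If $\rho>1+2m$, then
\[
\frac{|\T_n|}{\log n}\ \xrightarrow[n\to\infty]{\rm a.s.}\ \frac1{\log\big((\rho-1-m)/m\big)}.
\]
\end{theorem}

One case is not settled by Theorem \ref{thm:return}.

\begin{question}
When $\rho>1+2m$, for which $(\rho,\nu)$ is $\E[\tau_k^{p_c}]$ finite?
\end{question}

We start from the branching description of the local times in \cite{BCCLS}. We then cut the tree at the edges crossed once in each direction. This device is due to A\"id\'ekon and de Raph\'elis \cite{AdR} for walks on Galton--Watson trees, and builds on \cite{Mie,dR1}. The closest results to Theorem \ref{thm:scaling} are those of de Raph\'elis \cite{dR2}, who obtained the scale $\sqrt{n/\log n}$ and stable limits for walks in random environment on such trees. See \cite{Kag} for return times in that setting. These results do not cover the TBRW, whose environment changes at each visit. The main new ingredients here are an explicit right eigenvector (Lemma \ref{lem:h}) and the identity \eqref{eq:key}. The latter gives the nonlinear term of the branching equation without any assumption beyond $m<\infty$.

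Section \ref{sec:2} describes the local times by means of Poisson clocks. Theorem \ref{thm:return} is proved in Section \ref{sec:3}, and Theorems \ref{thm:scaling} and \ref{thm:log} in Section \ref{sec:4}.

\section{A cascade of clocks and a branching Markov chain}\label{sec:2}

\subsection{Notations}

From now on $\rho\ge1+2m$, so that all the $\tau_k$ are a.s.\ finite. The children of a vertex $v$, in order of creation, are $v^1,v^2,\dots$ The letters $c,C$ denote positive constants that may change from line to line, and ``w.h.p.''\ means with probability tending to $1$. Results of \cite{BCCLS} are numbered as in the arXiv version. We set
\[
a:=\frac{\rho}{\rho-m},\qquad \lambda:=\frac m{\rho-1-m}\le1,\qquad \mu_r(k):=\frac r{(1+r)^{k+1}}\quad(k\in\N),\qquad \mu_*:=\mu_{\rho-1}.
\]
Thus $\mu_r$ is the law of a rate one Poisson process at an independent exponential time of rate $r$. Since $\rho-m\ge(\rho+1)/2>\sqrt\rho>1$, we have
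\begin{equation}\label{eq:a}
1<a<1+m\qquad\text{and}\qquad a^2<\rho .
\end{equation}
The function $\psi$ of \eqref{eq:chi} is convex, $\psi(0)=\psi'(0+)=0$, and $\psi''$ is non-increasing. Hence $\psi(y)/y$ is non-decreasing and $\psi(y)/y^2$ is non-increasing. We extend $\chi$ by $\chi(y):=y\chi(1)$ for $y\ge1$, so that
\begin{equation}\label{eq:scale}
u\chi(y)\le\chi(uy)\le u^2\chi(y)\qquad(y>0,\ u\ge1).
\end{equation}

\subsection{The clocks at a vertex}

A \emph{clock}, once started, rings at the times of a Poisson process of rate $1$. At each ring it starts a batch of new independent clocks, whose size is an independent copy of $\xi$. The system grown from one clock started at time $0$ is called a \emph{cascade}. It has $e^{mt}$ clocks on average at time $t$. We number its clocks $0,1,2,\dots$ in order of appearance, and let $R_j(t)$ be the number of rings of clock $j$ up to time $t$ (zero if it has not started).

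For $f\ge0$ with $f(0)=0$, let $p_f(t):=\E[f(R_0(t))]$ and $\kappa_f(t):=\E\sum_{j\ge0}f(R_j(t))$. New clocks appear with intensity $me^{mu}du$, so
\[
\kappa_f(t)=p_f(t)+e^{mt}\int_0^t me^{-mr}p_f(r)\,dr .
\]
Suppose that $f(1)>0$ and $f(k)\le Cb^k$ with $b<1+m$. Then $p_f(t)\le Ce^{(b-1)t}$, and $p_f(t)\sim f(1)t$ as $t\to0$. Therefore
\begin{equation}\label{eq:kappa}
\kappa_f(t)\underset{t\to\infty}\sim\mu_m(f)e^{mt},\qquad c(e^{mt}-1)\le\kappa_f(t)\le C(e^{mt}-1)\quad(t\ge0).
\end{equation}

We give each potential vertex $v$ an independent copy of the following \emph{urn}. A special clock, which stands for the father of $v$, rings at rate $\rho$, at times $\Theta_1<\Theta_2<\cdots$. At time $\Theta_0:=0$ and at each $\Theta_i$, a batch of independent cascades is started, with size of law $\nu$. The clocks of all these cascades, in order of appearance, stand for $v^1,v^2,\dots$ We write $Y^j(t)$ for the number of rings of the clock of $v^j$ up to time $t$.

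At its $i$-th visit to $v$, the walk attaches to $v$ the batch started at the $(i-1)$-th ring of the urn (the initial batch if $i=1$). It then jumps to the vertex whose clock produces the $i$-th ring. By lack of memory, this walk is the TBRW. It is the construction of \cite[Proposition 2.2]{BCCLS}, embedded in continuous time in the manner of \cite{AK}. Such clocks also appear in the proof of \cite[Lemma 3.2]{BCCLS}.

\subsection{The branching Markov chain $Z$}

Under $\P_k$, the \emph{type} $Z(v)$ of a vertex $v$ is the number of jumps from $v$ to its father up to time $\tau_k$. Thus $Z(o)=k$, and $Z(v^j)=Y^j(\Theta_{Z(v)})$, computed in the urn of $v$. So $Z$ is a multi-type branching process, and
\begin{equation}\label{eq:tau}
\tau_k+k=2W,\qquad\text{where } W:=\sum_v Z(v);
\end{equation}
see \cite[Proposition 2.7]{BCCLS}. We discard vertices of type $0$, and all functions of the type vanish at $0$.

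For $k,j\ge1$, let $M(k,j)$ be the mean number of children of type $j$ of a vertex of type $k$. Let $(\zeta_i)$ be i.i.d.\ with law $\mu_\rho$. Lemma 3.3 and Proposition 3.4 of \cite{BCCLS}, the latter with $s=1/(1+r)$, state that
\begin{gather}
M(k,j)=m\sum_{i=1}^k a^{k+1-i}\,\P(\zeta_1+\dots+\zeta_i=j),\label{eq:M}\\
\mu_rM=\frac{m\rho}{(\rho-m)r-m}\;\mu_{r'},\qquad r':=\frac{\rho r}{1+r},\qquad\text{for } r>a-1.\label{eq:muM}
\end{gather}
In particular $\mu_*M=\lambda\mu_*$. Keeping only the term $i=1$ in \eqref{eq:M}, or extending the sum to all $i\ge1$, we get
\begin{equation}\label{eq:Mbounds}
m\,a^k\mu_\rho(j)\le M(k,j)\le\rho\, a^k\mu_m(j).
\end{equation}
For the upper bound we used $\sum_{i\ge1}s^i\,\P(\zeta_1+\dots+\zeta_i=j)=\rho s(\rho+1-\rho s)^{-j-1}$ with $s=1/a$.

When the type has law $\mu_*$, the special clock behaves like an ordinary one.

\begin{lemma}\label{lem:stat}
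Let $T$ be exponential of rate $\rho-1$, independent of the cascade. Then $R_0(T)$ has law $\mu_*$. Given $R_0(T)=k$, the non-zero terms of $(R_j(T))_{j\ge1}$ are distributed as the types of the children of a vertex of type $k$.
\end{lemma}

\begin{proof}
The first claim and the case $k=0$ are clear. Condition on $R_0(T)=k\ge1$, and let $t_1<\dots<t_k$ be the rings of clock $0$. By the properties of competing exponential variables, $t_2-t_1,\dots,t_k-t_{k-1},T-t_k$ are independent and exponential of rate $1+(\rho-1)=\rho$. After a shift by $t_1$, the batches of clock $0$ thus start at times $\Theta_0,\dots,\Theta_{k-1}$ and are observed at time $\Theta_k$.
\end{proof}

The letter $T$ keeps this meaning in the rest of the paper.

\subsection{Stopping the walk with the urn of the root}

Let $\sn(t)$ be the time at which the walk stands at $o$, having used exactly the rings of the urn of $o$ that fall in $[0,t]$. Let $Z_t(v)$ be the number of jumps from $v$ to its father up to that time. Then $Z_t(o)$ is Poisson of mean $\rho t$, we have $Z_t(o^j)=Y^j(t)$, and
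\begin{equation}\label{eq:nt}
\sn(t)=Z_t(o)+2\sum_{v\ne o}Z_t(v).
\end{equation}
Given the urn of $o$, the subtrees of the $o^j$ carry independent copies of $Z$, started from the types $Y^j(t)$. Let $D(t):=\#\{j:Y^j(t)=1\}$ and $g(k):=a^k\ind{k\ge1}$.

\begin{lemma}\label{lem:root}
We have $\E\sum_jg(Y^j(t))\le Ce^{mt}$. For every $\delta>0$, almost surely $D(t)\ge e^{(m-\delta)t}$ for all large integers $t$.
\end{lemma}

\begin{proof}
The expectation equals $m\kappa_g(t)+m\rho\int_0^t\kappa_g$, and \eqref{eq:kappa} applies.

Given the successive batch sizes $\xi_0,\xi_1,\dots$, the gaps between the rings of the urn are independent and exponential, with rates $\rho+\xi_0+\dots+\xi_{i-1}\sim mi$. Their variances are summable, so the $i$-th ring occurs at a time a.s.\ equivalent to $(\log i)/m$. Hence the urn has $e^{mt+o(t)}$ clocks at time $t-1$. Each ordinary one, independently and with a fixed positive probability, starts during $(t-1,t]$ a clock that has rung exactly once at time $t$. Chebyshev's inequality and the Borel--Cantelli lemma conclude the proof.
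\end{proof}

\section{Proof of Theorem \ref{thm:return}}\label{sec:3}

Until Section \ref{sec:sub} we assume that $\rho=1+2m$. Then $\mu_*M=\mu_*$, and $T$ has rate $2m$.

\subsection{The right eigenvector}

For $n\ge1$ set
\[
s_n:=\frac{\rho^n+\rho}{\rho^n+1},\qquad b_n:=\prod_{j=1}^{n-1}\frac{\rho^j+1}{\rho^j-1},\qquad F_n(k):=b_n\rho^n(s_n^k-1),
\]
and define
\begin{equation}\label{eq:h}
h:=F_1+\sum_{n\ge1}(-1)^n(F_{n+1}-F_n).
\end{equation}

\begin{lemma}\label{lem:h}
We have $Mh=h$, $\mu_m(h)=2$ and $\mu_*(h)=\theta$. Moreover $ca^k\le h(k)\le Ca^k$ for $k\ge1$.
\end{lemma}

\begin{proof}
Write $F_n(k)=\frac{(\rho-1)b_n}{1+\rho^{-n}}\,(1+s_n+\dots+s_n^{k-1})$. The first factor increases with $n$ to a finite limit. The second is non-increasing, and $s_1=a$. Hence $\sum_n|F_{n+1}(k)-F_n(k)|\le Ca^k$. This bounds $|h|$, and by \eqref{eq:a} and \eqref{eq:Mbounds} it allows us to apply $M$, $\mu_m$ and $\mu_*$ to \eqref{eq:h} term by term.

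Since $\sum_k\mu_r(k)(s^k-1)=(s-1)/(r+1-s)$, we have
\[
\mu_*(F_n)=b_n,\qquad \mu_m(F_n)=\rho^n(b_{n+1}-b_n)=b_n+b_{n+1}.
\]
Next, $\E[s_n^{\zeta_1}]=\rho/(\rho+1-s_n)=s_{n+1}$ and $m/(1+m-s_n)=b_{n+1}/b_n$. Summing the geometric series in \eqref{eq:M} gives
\[
\sum_jM(k,j)(s_n^j-1)=\rho\,\frac{b_{n+1}}{b_n}\,(a^k-s_{n+1}^k)-\rho(a^k-1),
\]
which means that $MF_n=\mu_m(F_n)F_1-F_{n+1}$.

Put $\beta_n:=b_{n+1}-b_n$, which tends to $0$. By telescoping,
\[
\mu_m(h)=b_1+b_2+\sum_{n\ge1}(-1)^n(\beta_n+\beta_{n+1})=b_1+b_2-\beta_1=2.
\]
Consequently $Mh=2F_1-F_2-\sum_{n\ge1}(-1)^n(F_{n+2}-F_{n+1})=h$. With $q=1/\rho$, we also have
\[
\mu_*(h)=1+\sum_{n\ge1}(-1)^n\beta_n=\sum_{n\ge0}(-q)^n\prod_{j=1}^n\frac{1+q^{j-1}}{1-q^j}=\theta.
\]
The last equality is the case $x=-1$, $z=-q$ of the $q$-binomial theorem \cite[Section 1.3]{GR}:
\[
\sum_{n\ge0}z^n\prod_{j=1}^n\frac{1-xq^{j-1}}{1-q^j}=\prod_{j\ge0}\frac{1-xzq^j}{1-zq^j}\qquad(|z|,|q|<1).
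\]

Finally, $|h|\le M|h|$, and both sides have the same finite integral against $\mu_*$. So $|Mh|=M|h|$. All entries of $M$ are positive, hence $h$ does not change sign. As $\mu_*(h)>0$ and $h=Mh$, the function $h$ is positive on $\{1,2,\dots\}$. By \eqref{eq:Mbounds}, $h(k)\ge M(k,1)h(1)\ge ca^k$.
\end{proof}

\subsection{Cutting at the vertices of type $1$}

The \emph{block} $\cB$ consists of $o$ and of the vertices $v$ such that all vertices of the path $]o,v]$ have type at least $2$. The \emph{line} $\cL$ is the set of children of type $1$ of vertices of $\cB$. Set
\[
L:=\#\cL,\qquad A:=2\sum_{v\in\cB}Z(v).
\]
One can discover $\cB$ and $\cL$ from the root by looking only at the urns of $\cB$. As every excursion into a subtree ends a.s., these urns also determine the order in which the walk reaches the vertices of $\cL$. The subtree of $u\in\cL$ is entered once, and this excursion depends only on the urns of that subtree. We obtain the following \emph{branching property}: given the urns of $\cB$, the paths followed in the subtrees rooted at $\cL$ are independent copies of $(S_i)_{i<\tau_1}$.

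Let $(X_i)$ be the Markov chain on $\{1,2,\dots\}$ with transition matrix $M(k,j)h(j)/h(k)$, started from $k$ under $\P_k$. Its invariant law is $\mu_*h/\theta$. Let $\varsigma:=\inf\{i\ge1:X_i=1\}$. By \eqref{eq:Mbounds} and Lemma \ref{lem:h}, the probability of jumping to $1$ is bounded below. Hence $\P_k(\varsigma>\ell)\le e^{-c\ell}$ for all $k,\ell$. Denoting by $v_i$ the ancestor of $v$ at height $i$, we have the usual many-to-one formula
\begin{equation}\label{eq:mto}
\E_k\sum_{|v|=\ell}F(Z(v_0),\dots,Z(v_\ell))=h(k)\,\E_k\Big[\frac{F(X_0,\dots,X_\ell)}{h(X_\ell)}\Big],
\end{equation}
since both sides expand into the same products of entries of $M$.

\begin{lemma}\label{lem:block}
We have $\E_k[L]=h(k)/h(1)$, $\E_k[A]\le Ch(k)$ and $\P_k(\max_{\cB}|v|\ge\ell)\le Ch(k)e^{-c\ell}$. Moreover
\[
\beta:=\E_1[\varsigma]=\frac{\theta}{\mu_*(1)h(1)},\qquad \gamma:=\E_1[A]=\frac1{m\mu_*(1)}.
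\]
\end{lemma}

\begin{proof}
By \eqref{eq:mto}, $\E_k[L]=h(k)\P_k(\varsigma<\infty)/h(1)$ and $\E_k[A]=2h(k)\E_k\sum_{i<\varsigma}X_i/h(X_i)$. The mean number of vertices of $\cB$ at height $\ell$ is $h(k)\E_k[\ind{\varsigma>\ell}/h(X_\ell)]$. As $j/h(j)$ is bounded, the first three claims follow. Under $\P_1$, the mean number of times $i<\varsigma$ with $X_i=j$ is $\mu_*(j)h(j)/(\mu_*(1)h(1))$. This gives $\beta$, and also $\gamma$ because $\sum_jj\mu_*(j)=1/(2m)$.
\end{proof}

\subsection{The nonlinear term of the branching equation}

Write $\kappa:=\kappa_h$. By \eqref{eq:kappa} and Lemma \ref{lem:h}, $\kappa(t)\sim2e^{mt}$. For real $x,n>0$, define
\begin{equation}\label{eq:Psi}
\Psi(x):=\E\big[\chi(x\kappa(T))\big],\qquad \eps_n:=\Psi^{-1}(1/n).
\end{equation}
The function $\Psi$ is finite and inherits \eqref{eq:scale}. So it is an increasing bijection of $(0,\infty)$, and $\Psi(x)\sim\Psi(x')$ is equivalent to $x\sim x'$. Since $\P(e^{mT}>u)=u^{-2}$ for $u\ge1$, we also have
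\begin{equation}\label{eq:tail}
\E\big[x\kappa(T)\ind{x\kappa(T)>\eta}\big]\le Cx^2/\eta\qquad(x,\eta>0).
\end{equation}

\begin{lemma}\label{lem:Psi}
As $x\to0$,
\[
\frac{\Psi(x)}{x^2\log(1/x)}\longrightarrow4\,\E[\xi(\xi+1)]\in(0,\infty].
\]
Under $(\mathrm H_\alpha)$, the function $\Psi$ is regularly varying at $0$ with index $\alpha$. More precisely, $\Psi(x)\sim\E[\kappa(T)^\alpha]\chi(x)$ if $\alpha<2$, and $\Psi(x)\sim8x^2J(x)$ if $\alpha=2$, where $J(x):=\int_x^\infty\chi(y)y^{-3}dy$.
\end{lemma}

\begin{proof}
Given $\delta\in(0,1)$, choose $t_0$ such that $|\kappa(t)/(2e^{mt})-1|\le\delta$ for $t\ge t_0$. By \eqref{eq:scale}, the contribution of $\{T\le t_0\}$ to $\Psi(x)$ is at most $C_\delta\chi(x)$. That of $\{T>t_0\}$ lies between $(1-\delta)^2$ and $(1+\delta)^2$ times
\[
\E\big[\chi(2xe^{mT})\ind{T>t_0}\big]=8x^2J(2xe^{mt_0}).
\]
The first claim follows, because $\chi(y)/y^2\to\frac12\E[\xi(\xi+1)]$ as $y\to0$. Under $(\mathrm H_2)$, the function $J$ is slowly varying and $\chi(x)=o(x^2J(x))$ by \cite[Proposition 1.5.9a]{BGT}. This settles the case $\alpha=2$. If $\alpha<\alpha'<2$, Potter's bounds give $\chi(ux)\le C(1+u^{\alpha'})\chi(x)$ for $x\le1$ and $u>0$. As $\E[\kappa(T)^{\alpha'}]<\infty$, dominated convergence applies.
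\end{proof}

In particular,
\begin{equation}\label{eq:epsn}
\eps_n\sim\big(2\,\E[\xi(\xi+1)]\,n\log n\big)^{-1/2}\qquad\text{when }\E[\xi^2]<\infty.
\end{equation}
For $w:\N\to[0,1]$ with $w(0)=0$, define
\begin{equation}\label{eq:R}
\cR(w):=\sum_{k\ge1}\mu_*(k)\Big(w(k)-1+\E_k\prod_{|v|=1}\big(1-w(Z(v))\big)\Big).
\end{equation}
The next proposition is the key estimate of the paper.

\begin{proposition}\label{prop:key}
Consider a sequence of pairs $(\eps,w)$ such that $\eps\to0$, $w\le\eps h$, and $w(k)/\eps\to h(k)$ for every $k$. Then $m\cR(w)\sim\Psi(\eps)$.
\end{proposition}

\begin{proof}
\textbf{An exact identity.} In the cascade, set $w_j(t):=w(R_j(t))$ and
\[
\Sigma_t:=\sum_{j\ge1}w_j(t),\quad U_t:=1-\prod_{j\ge1}(1-w_j(t)),\quad \Delta(t):=\E[\Sigma_t-U_t],\quad \Delta_0(t):=\E[w_0(t)U_t].
\]
Both $\Delta$ and $\Delta_0$ are non-negative. By Lemma \ref{lem:stat} and $\mu_*M=\mu_*$, we have $\cR:=\cR(w)=\E[\Delta(T)]$, and this is finite. Let
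\[
y(t):=1-\E\prod_{j\ge0}(1-w_j(t))=\kappa_w(t)-\Delta(t)-\Delta_0(t).
\]
At rate $1$, clock $0$ starts batches of independent cascades. Campbell's formula and the exponential formula for Poisson processes give
\[
\bar\Sigma(t):=\E[\Sigma_t]=m\int_0^t\kappa_w,\qquad \E[1-U_t]=e^{-I(t)},\quad\text{where } I(t):=\int_0^t\big(my-\psi(y)\big)\ge0.
\]
With $\varphi(x):=e^{-x}-1+x$, it follows that
\begin{equation}\label{eq:Delta}
\Delta=\varphi(I)+(\bar\Sigma-I),\qquad (\bar\Sigma-I)(t)=\int_0^t\big(m\Delta+m\Delta_0+\psi(y)\big).
\end{equation}
Evaluate this at $T$ and use $\E\int_0^TF=\E[F(T)]/(2m)$. The term $m\Delta$ contributes $\cR/2$, and solving for $\cR$ yields
\begin{equation}\label{eq:key}
m\cR=\E[G(T)]+m\E[\Delta_0(T)],\qquad\text{where } G:=2m\varphi(I)+\psi(y).
\end{equation}

\textbf{Upper bound.} We have $U_t^2\le2(\Sigma_t-U_t)+\sum_{j\ge1}w_j(t)^2$. This follows by induction on the number of terms, since a new term $x$ increases $U$ by at most $x$ and increases $\Sigma-U$ by exactly $xU$. Hence $\E[U_T^2]\le2\cR+\mu_*(w^2)$. Moreover $\mu_*(w^2)\le C\eps^2$, because $a^2<\rho$. By the Cauchy--Schwarz inequality,
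\begin{equation}\label{eq:Delta0}
\E[\Delta_0(T)]\le C\eps\sqrt{\cR+\eps^2}.
\end{equation}
Next, $I\le\bar\Sigma\le\eps\kappa$ and $y\le\eps\kappa$. So $G\le\chi(\eps\kappa)$ where $\eps\kappa\le1$, and $G\le3m\eps\kappa$ everywhere. By \eqref{eq:tail}, $\E[G(T)]\le\Psi(\eps)+C\eps^2$. Lemma \ref{lem:Psi} gives $\eps^2=o(\Psi(\eps))$. Thus \eqref{eq:key} and \eqref{eq:Delta0} imply first that $\cR=O(\Psi(\eps))$, then that $\E[\Delta_0(T)]=o(\Psi(\eps))$, and finally that $m\cR\le(1+o(1))\Psi(\eps)$.

\textbf{Lower bound.} Fix $\eta\in(0,1)$ and $b\in(a,1+m)$. The assumptions and the bound $h(k)\le Ca^k$ imply that $\sup_{k\ge1}(h(k)-w(k)/\eps)/(b^k-1)\to0$. Apply \eqref{eq:kappa} to $h$ and to $k\mapsto b^k-1$. We find that, eventually, $\kappa_w(t)\ge(1-\eta)\eps\kappa(t)$ for all $t$.

Consider a time at which $\eps\kappa\le\eta$. By \eqref{eq:Delta}, $\bar\Sigma-I\le\Delta$, so convexity gives
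\[
\varphi(I)\ge\varphi(\bar\Sigma)-\eta\Delta,\qquad \psi(y)\ge\psi(\kappa_w)-\psi'(\eta)(\Delta+\Delta_0).
\]
We also have $2\varphi(\bar\Sigma)\ge(1-\eta)\bar\Sigma^2$ and $\bar\Sigma^2=(\kappa_w-p_w)^2\ge(1-\eta)\kappa_w^2-p_w^2/\eta$. Together with \eqref{eq:scale}, these give
\[
G\ge(1-\eta)^4\chi(\eps\kappa)-\big(2m\eta+\psi'(\eta)\big)(\Delta+\Delta_0)-mp_w^2/\eta.
\]
At the other times we use $G\ge0$ and \eqref{eq:tail}. As $\E[p_w(T)^2]\le\mu_*(w^2)\le C\eps^2$, we obtain
\[
m\cR\ge\E[G(T)]\ge(1-\eta)^4\Psi(\eps)-C\big(\eta+\psi'(\eta)\big)\Psi(\eps)-C\eps^2/\eta,
\]
where $C$ does not depend on $\eta$. Divide by $\Psi(\eps)$, let $\eps\to0$, and then let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:return}(a)]
Let $n\to\infty$ through real values, and set $w(k):=1-\E_k[e^{-2W/n}]$ and $x:=w(1)$. Since $\tau_1$ is finite with infinite mean, \eqref{eq:tau} shows that $x\to0$ and $nx\to\infty$. By the branching property, $1-w(k)=\E_k[e^{-A/n}(1-x)^L]$. Lemma \ref{lem:block} then gives
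\[
\E_k[1-(1-x)^L]\le w(k)\le x\E_k[L]+\frac{\E_k[A]}n\le\eps h(k),\qquad\text{where } \eps:=\frac x{h(1)}+\frac Cn\sim\frac x{h(1)}.
\]
For fixed $k$, the left-hand side is equivalent to $x\E_k[L]$, hence to $\eps h(k)$. So Proposition \ref{prop:key} applies.

On the other hand, the expected product in \eqref{eq:R} equals $e^{2k/n}(1-w(k))$. By dominated convergence,
\[
\cR(w)=\sum_{k\ge1}\mu_*(k)(1-w(k))(e^{2k/n}-1)\sim\frac2n\sum_kk\mu_*(k)=\frac1{mn}.
\]
Therefore $\Psi(\eps)\sim1/n$, that is $\eps\sim\eps_n$, and $w(k)\sim h(k)\eps_n$. Since $n\eps_n\to\infty$, \eqref{eq:tau} gives $1-\E[e^{-\tau_k/n}]\sim h(k)\eps_n$.

Under $(\mathrm H_\alpha)$, Lemma \ref{lem:Psi} shows that $\eps_n$ is regularly varying with index $-1/\alpha$. The tail of $\tau_k$ follows from Karamata's Tauberian theorem \cite[Corollary 8.1.7]{BGT}. In the finite variance case, use \eqref{eq:epsn} and $\Gamma(1/2)=\sqrt\pi$.
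\end{proof}

\subsection{Moments above the threshold}\label{sec:sub}

In this subsection $\rho>1+2m$, so that $\lambda<1$. Recall that $g(k)=a^k\ind{k\ge1}$.

\begin{lemma}\label{lem:sub}
There is a sequence $r_\ell\downarrow\rho-1$ such that, for $0<\delta<\lambda$ and all $k,j,\ell\ge1$,
\[
M^\ell g(k)\le C_\delta(\lambda+\delta)^\ell g(k),\qquad M^\ell(k,j)\ge c_\delta(\lambda-\delta)^\ell\mu_{r_\ell}(j).
\]
In particular, $\E_k[W]\le Cg(k)$.
\end{lemma}

\begin{proof}
The map $r\mapsto r'$ of \eqref{eq:muM} divides $1/r-1/(\rho-1)$ by $\rho$. Its iterates from $m$ increase to $\rho-1$, and its iterates from $\rho$ decrease to $\rho-1$. Along both sequences, the factor in \eqref{eq:muM} tends to $\lambda$. Now apply $M^{\ell-1}$ to both bounds in \eqref{eq:Mbounds}, and note that $\mu_r(g)\le\mu_m(g)<\infty$ for $r\ge m$. The last claim follows by summing over $\ell$, as $k\le Cg(k)$.
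\end{proof}

We need a form of Rosenthal's inequality with leading constant close to $1$.

\begin{lemma}\label{lem:ros}
Let $p\ge1$ and $\delta>0$. There is a constant $C$ such that, for all $x\ge0$ and all finite families of independent variables $V_i\ge0$,
\[
\E\Big[\Big(x+\sum_iV_i\Big)^p\Big]\le(1+\delta)\sum_i\E[V_i^p]+C\Big(x+\sum_i\E[V_i]\Big)^p.
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Let $V=\sum_iV_i$. We have $V^{p-1}\le(1+\delta)V_i^{p-1}+C(V-V_i)^{p-1}$. Multiplying by $V_i$, taking expectations and summing, we get
\[
\E[V^p]\le(1+\delta)\sum_i\E[V_i^p]+C\,\E[V]\,\E[V^{p-1}].
\]
By Young's inequality, the last term is at most $\delta\E[V^p]+C'\E[V]^p$. To conclude, use $(x+V)^p\le(1+\delta)V^p+Cx^p$ and decrease $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:return}(b)]
Suppose that $p<p_c$ and $\E[\xi^p]<\infty$. We first show that $V(t):=\sum_{j\ge0}g(R_j(t))$ satisfies $\E[V(T)^p]<\infty$. Condition on $T$ and on the ring times $t_i$ and batch sizes $\xi_i$ of clock $0$. Then $V(T)$ is the sum of $g(R_0(T))$ and, for each $t_i\le T$, of $\xi_i$ independent copies of $V(T-t_i)$. Truncate these copies at $K$, and apply Lemma \ref{lem:ros} and \eqref{eq:kappa}. Since $\E\sum_{t_i\le T}\xi_iF(T-t_i)=\frac m{\rho-1}\E[F(T)]$, we get
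\[
\E[(V(T)\wedge K)^p]\le\frac{(1+\delta)m}{\rho-1}\,\E[(V(T)\wedge K)^p]+C\,\E\Big[\Big(a^{R_0(T)}+e^{mT}\sum_{i\ge1}\xi_ie^{-mt_i}\Big)^p\Big].
\]
The last expectation is finite. Indeed, $a^{-p}\ge1-pm/\rho>1/\rho$, so $a^{R_0(T)}\in L^p$. Also $e^{mT}\in L^p$, because $pm<\rho-1$. The sum is independent of $T$ and has $L^p$ norm at most $\|\xi\|_p\sum_i(1+pm)^{-i/p}$. Taking $\delta$ small and letting $K\to\infty$ proves that $V(T)\in L^p$.

We argue in the same way for $W$, conditioning on the first generation of $Z$. Set $f_K(k):=\E_k[(W\wedge K)^p]$. Lemmas \ref{lem:ros}, \ref{lem:sub} and \ref{lem:stat} give
\[
\mu_*(f_K)\le(1+\delta)\lambda\,\mu_*(f_K)+C\,\E[V(T)^p].
\]
As $\lambda<1$, the quantity $\mu_*(f_K)$ is bounded in $K$. Hence $\E[\tau_k^p]<\infty$ for all $k$.

Conversely, each clock of the initial batch of the root rings on average $1/\rho$ times before $\Theta_1$. By Jensen's inequality, $\E[\tau_k^p]\ge\rho^{-p}\E[\xi^p]$.

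It remains to treat $p>p_c$. Given $\Theta_j$, the cascades of the initial batch ring on average $e^{m\Theta_j}-1$ times before $\Theta_j$. So $\E[\tau_j\mid\Theta_j]\ge e^{m\Theta_j}$. Since $\E[e^{pm\Theta_1}]>\rho$, there is $s>\rho$ such that $\E_j[W^p]\ge cs^j$ for all $j\ge1$. Choose $\ell$ with $1+r_\ell<s$. By superadditivity of $x\mapsto x^p$ and Lemma \ref{lem:sub},
\[
\E_k[W^p]\ge\sum_{j\ge1}M^\ell(k,j)\,\E_j[W^p]\ge c\sum_{j\ge1}\mu_{r_\ell}(j)s^j=\infty.\qedhere
\]
\end{proof}

\section{Asymptotic behavior of the walk and of its tree}\label{sec:4}

\subsection{The reduced forest}

In this subsection and the next one, $\rho=1+2m$. We first study a walk made of i.i.d.\ excursions. Take independent copies of $(S_i)_{i<\tau_1}$, and join the roots of their trees to a common father $*$ of height $0$. Let $\hat S$ start from $*$ and perform these paths one after the other, returning to $*$ after each of them. The type of a vertex is again the number of jumps to its father.

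List the vertices of type $1$ in order of first visit as $u_0,u_1,\dots$, and let $t_i+1$ be the time of the first visit to $u_i$. In its own subtree, $u_i$ has a block $\cB_i$, a line $\cL_i$, and associated variables $L_i,A_i$. Put $d_i:=1+\max_{v\in\cB_i}(|v|-|u_i|)$.

The \emph{reduced forest} has vertices $u_i$, and the children of $u_i$ are the elements of $\cL_i$, in order of visit. The subtree of each $u_i$ is entered only once, so $(u_i)$ is the depth-first enumeration of this forest. By the branching property, it is a Galton--Watson forest, and the triples $(L_i,A_i,d_i)$ are i.i.d. It is critical by Lemma \ref{lem:block}. Let $H_i$ be the generation of $u_i$ in the reduced forest, and let
\[
\Lambda(x):=\E_1[(1-x)^L]-1+x\qquad(0\le x\le1).
\]

\begin{lemma}\label{lem:Lambda}
As $\eps\to0$, we have $\Lambda(h(1)\eps)\sim\gamma\Psi(\eps)$.
\end{lemma}

\begin{proof}
Set $x=h(1)\eps$, $w(1):=x$, and $w(k):=\E_k[1-(1-x)^L]$ for $k\ge2$. Since $\E_k[L]=h(k)/h(1)$, Proposition \ref{prop:key} applies. For every $k\ge1$, the expected product in \eqref{eq:R} is $\E_k[(1-x)^L]$. Only the term $k=1$ survives, and $\cR(w)=\mu_*(1)\Lambda(x)$.
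\end{proof}

\begin{lemma}\label{lem:lln}
Fix $K\ge1$. Let $x_n$ satisfy $x_n/\log n\to\infty$ and $x_n/n\to0$, and suppose that $\max_{i\le Kn}H_i/x_n$ is tight. Then $\max_{i\le Kn}d_i\le C\log n$ w.h.p., and, in probability,
\[
\max_{i\le Kn}\frac{\big||u_i|-\beta H_i\big|}{x_n}\to0,\qquad \max_{i\le Kn}\frac{|t_i-\gamma i|}{n}\to0.
\]
\end{lemma}

\begin{proof}
The first claim holds because $d_i$ has an exponential tail.

Let $(\varsigma_i)$ be independent copies of $\varsigma$ under $\P_1$. Consider, in one tree, the vertices $u$ of reduced generation $j$ such that $||u|-1-\beta j|>\delta x_n$. By \eqref{eq:mto}, their mean number is $\P(|\varsigma_1+\dots+\varsigma_j-\beta j|>\delta x_n)$. By Chernoff's bound, this is at most $2e^{-cx_n}$ for all $j\le K'x_n$, with $c=c(\delta,K')$. Sum over these $j$ and over the first $\floor{Kn}+1$ trees, and take $K'$ large. This proves the second claim.

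Charge each step to the block containing the endpoint of the step that is farther from $*$. Then $\cB_j$ is charged $A_j$ steps. The first $t_i$ steps are charged to blocks of index $j<i$. They include all the steps charged to such a block, unless $u_j$ is one of the $H_i$ ancestors of $u_i$. So, for every $K'$,
\[
0\le\sum_{j<i}A_j-t_i\le K'H_i+\sum_{j<i}A_j\ind{A_j>K'}.
\]
The last claim follows from the law of large numbers, by taking $K'$ large.
\end{proof}

We also need to locate the walk between the times $t_i$. For $t_i<t\le t_{i+1}$,
\begin{equation}\label{eq:sandwich}
|u_{i+1}|-\max_{j\le i}d_j\ \le\ |\hat S_t|\ \le\ |u_i|+\max_{j\le i}d_j.
\end{equation}
Indeed, during this period the walk is at $*$, or in the block of $u_i$ or of an ancestor of $u_i$. This gives the upper bound. If $u_{i+1}$ has a father in the reduced forest, the walk stays in the subtree of this father. Otherwise $|u_{i+1}|=1$. In both cases the lower bound holds.

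\subsection{Proof of Theorem \ref{thm:scaling}}

The excursions of $S$ from the root are not i.i.d. As in \cite{PZ,AdR}, we recover independence by removing a neighborhood of the root.

Let $t$ be an integer with $t\le C\log n$. Define $\cB(t)$ and $\cL(t)$ from $Z_t$ in the same way as $\cB$ and $\cL$ from $Z$. Note that $\#\cL(t)\ge D(t)$. The branching property holds at $\cL(t)$, for the same reason as before. Concatenate, in order of occurrence, the excursions of $(S_j)_{j\le\sn(t)}$ into the subtrees rooted at $\cL(t)$, with their entrance and exit steps. Completing this sequence with independent excursions gives a copy of $\hat S$.

For $j\le\sn(t)$, let $\hat\jmath$ be the number of steps, among the first $j$, that belong to these excursions. Then
\begin{equation}\label{eq:couple}
0\le|S_j|-|\hat S_{\hat\jmath}|\le\max_{\cB(t)}|v|,\qquad 0\le j-\hat\jmath\le A(t):=2\sum_{v\in\cB(t)}Z_t(v).
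\end{equation}
Apply Lemma \ref{lem:block} to the children of $o$ of type at least $2$, and then use Lemma \ref{lem:root}. We get $\P(\max_{\cB(t)}|v|>\ell)\le Ce^{mt-c\ell}$ and
\begin{equation}\label{eq:couple2}
\E[A(t)]\le Ce^{mt},\qquad \max_{\cB(t)}|v|\le C\log n\quad\text{w.h.p.}
\end{equation}

\begin{proof}[Proof of (a) and (b)]
We use the following theorem of Duquesne and Le Gall \cite[Theorem 2.3.2]{DLG}, in the form recalled in \cite[Section 3.3]{Duq}. Consider a critical Galton--Watson forest, with offspring numbers $L_i$ and generations $H_i$ in depth-first order. Let $\alpha\in(1,2]$ and $a_p\uparrow\infty$. Suppose that $a_p^{-1}\sum_{i<p}(L_i-1)$ converges in law to a variable $X$ with $\E[e^{-zX}]=e^{z^\alpha}$ for $z\ge0$. Then $(a_pH_{\floor{ps}}/p)_{s\ge0}$ converges in law to the continuous process $\sH$. For $\alpha=2$, this process has the law of $\sqrt2|B|$.

Assume $(\mathrm H_\alpha)$ and take $a_p:=1/(h(1)\eps_{\gamma p})$. For $z>0$ and $x=1-e^{-z/a_p}$, Lemmas \ref{lem:Lambda} and \ref{lem:Psi} give
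\[
\E_1\big[e^{-z(L-1)/a_p}\big]=1+\frac{\Lambda(x)}{1-x}=1+\frac{z^\alpha+o(1)}p.
\]
So the theorem applies. Let $x_n:=m\theta n\eps_n$, which is regularly varying with index $1-1/\alpha\in(0,1/2]$. For $p=n/\gamma$, Lemma \ref{lem:block} gives $\beta p/a_p=x_n$. Hence $(\beta H_{\floor{ns/\gamma}}/x_n)_{s\ge0}$ converges in law to $\sH$. By Lemma \ref{lem:lln}, \eqref{eq:sandwich} and the continuity of $\sH$, so does $(|\hat S_{\floor{ns}}|/x_n)_{s\ge0}$.

We now pass to $S$. Choose $\delta>0$ with $1-2\delta>1/\alpha$, and take $t=\floor{(1-\delta)(\log n)/m}$. By Lemma \ref{lem:root}, $\#\cL(t)\ge n^{1-2\delta}$ w.h.p. By Theorem \ref{thm:return}(a), $n^{1-2\delta}\P(\tau_1>Kn)\to\infty$ for every $K$. So w.h.p.\ one of the excursions lasts more than $Kn$ steps, and $\sn(t)>Kn$. By \eqref{eq:couple2}, the errors in \eqref{eq:couple} are $o(x_n)$ in space and $o(n)$ in time, in probability. Thus $(|S_{\floor{ns}}|/x_n)_{s\ge0}$ converges in law to $\sH$.

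To handle the tree, we claim that w.h.p., for all $i\le j\le n$,
\begin{equation}\label{eq:dist}
0\le|S_i|+|S_j|-2\min_{i\le l\le j}|S_l|-\mathrm{dist}(S_i,S_j)\le C\log n.
\end{equation}
Let $v$ be the last common ancestor of $S_i$ and $S_j$. The middle expression is $2(|v|-\min_{[i,j]}|S|)$, which is non-negative. If $v\in\cB(t)$, the upper bound follows from \eqref{eq:couple2}. Otherwise $v$ lies in the block of some $u_l$ with $l\le n$. The subtree of $u_l$ is entered only once before time $\sn(t)$, so the walk stays in it during $[i,j]$. The expression is then at most $2d_l$, and Lemma \ref{lem:lln} gives \eqref{eq:dist}.

Every vertex of $\T_n$ is within distance $1$ of $\{S_0,\dots,S_n\}$. Let $f_n$ be the linear interpolation of $i/n\mapsto|S_i|/x_n$. By \eqref{eq:dist}, the pointed Gromov--Hausdorff distance between $x_n^{-1}\T_n$ and $\mathrm{Tree}(f_n)$ tends to $0$ in probability. The map $f\mapsto\mathrm{Tree}(f)$ is Lipschitz for the uniform norm \cite[Lemma 2.3]{DLG2}, so (b) is proved. Part (a) is a special case, since $\sqrt2\,x_n\sim\sigma\sqrt{n/\log n}$ by \eqref{eq:epsn}.
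\end{proof}

\begin{proof}[Proof of (c)]
Take $t=\lceil2(\log n)/m\rceil$, so that $\sn(t)\ge D(t)\ge n$ w.h.p. Use \eqref{eq:sandwich}, \eqref{eq:couple}, \eqref{eq:couple2} and Lemma \ref{lem:lln} with $x_n=\sqrt{n/\log n}$. They show that it suffices to prove (c) with $\max_{i\le n}H_i$ in place of $|\T_n|$.

By Lemmas \ref{lem:Lambda} and \ref{lem:Psi}, $\Lambda(y)/(y^2\log(1/y))$ has a limit $c_*\in(0,\infty]$ at $0$, which is infinite when $\E[\xi^2]=\infty$. As for $\psi$, the ratio $\Lambda(y)/y$ is non-decreasing and $\Lambda(y)/y^2$ is non-increasing. Fix $\delta\in(0,1)$. For large $n$, define $y_n$ and $z_n$ by $\Lambda(y_n)=1/n$ and $\Lambda(z_n)=\delta/n$. Then $z_n\le\sqrt\delta\,y_n$, and $y_n\le n^{-1/2}$ eventually.

Let $V_i:=\sum_{j<i}(L_j-1)$. The vertices $u_0,\dots,u_n$ belong to the first $1-\min_{i\le n}V_i$ trees. The submartingale $(1-y_n)^{V_i}$ has mean $(1+\Lambda(y_n)/(1-y_n))^n\le C$ at time $n$. By Doob's inequality, $\P(-\min_{i\le n}V_i\ge K/y_n)\le Ce^{-K}$.

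The probability $q_\ell$ that a tree of the reduced forest reaches generation $\ell$ satisfies $q_0=1$ and $q_{\ell+1}=q_\ell-\Lambda(q_\ell)$. Hence $\int_{q_\ell}^1dy/\Lambda(y)\ge\ell$. In particular $q_{\ell_n}\le z_n$ for $\ell_n:=\lceil\int_{z_n}^1dy/\Lambda(y)\rceil$. A union bound gives
\begin{equation}\label{eq:maxH}
\P\Big(\max_{i\le n}H_i\ge\ell_n\Big)\le Ce^{-K}+(K+1)\sqrt\delta .
\end{equation}

It remains to bound $\ell_n$. Let $0<c_0<c_*$, and choose $y_0<1$ such that $\Lambda(y)\ge c_0y^2\log(1/y)$ on $(0,y_0]$. For $y\ge z_n$ we also have $\Lambda(y)\ge\delta y/(nz_n)$. Taking the geometric mean of these two bounds, we get, for large $n$,
\[
\ell_n\le O(1)+\sqrt{\frac{nz_n}{c_0\delta}}\int_{z_n}^{y_0}\frac{dy}{y^{3/2}\sqrt{\log(1/y)}}
= O(1)+(2+o(1))\sqrt{\frac n{c_0\delta\log(1/z_n)}}\le3\sqrt{\frac n{c_0\delta\log n}}.
\]
The right-hand side of \eqref{eq:maxH} is made small by taking $K$ large and then $\delta$ small. This proves tightness. If $c_*=\infty$, we may then take $c_0$ arbitrarily large, which proves the convergence to $0$.
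\end{proof}

\subsection{Proof of Theorem \ref{thm:log}}

\begin{proof}
Here $\rho>1+2m$, and $t$ runs through the integers. By \eqref{eq:nt} and Lemmas \ref{lem:root} and \ref{lem:sub}, we have $\E[\sn(t)]\le Ce^{mt}$. Also $\sn(t)\ge D(t)$. The Borel--Cantelli lemma and Lemma \ref{lem:root} give $\log\sn(t)\sim mt$ a.s.

Let $N(t):=\max_{j\le\sn(t)}|S_j|$, which is within $1$ of $|\T_{\sn(t)}|$. Since $|\T_n|$ is non-decreasing, it suffices to show that $N(t)/t\to m/\log(1/\lambda)$ a.s.

For small $\delta>0$, Lemmas \ref{lem:sub} and \ref{lem:root} give
\[
\P(N(t)>\ell)\le\E\sum_jM^\ell g(Y^j(t))\le C_\delta\,e^{mt}(\lambda+\delta)^\ell.
\]
The upper bound follows from the Borel--Cantelli lemma.

For the lower bound, use Lemma \ref{lem:sub} to choose $d$ with $M^d(1,1)>(\lambda-\delta)^d$. Declare the offspring of a vertex of type $1$ to be its descendants of type $1$ at distance $d$. This defines a Galton--Watson process of mean $M^d(1,1)$. By truncation and thinning, it contains one with bounded offspring and mean exactly $(\lambda-\delta)^d<1$. By the second moment method, the latter survives $i$ generations with probability at least $c(\lambda-\delta)^{di}$. So, under $\P_1$, the process $Z$ reaches height $\ell$ with probability at least $c(\lambda-\delta)^\ell$.

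Apply this to the $D(t)$ children of $o$ of type $1$, with $\ell=\floor{(m-2\delta)t/\log(1/(\lambda-\delta))}$. We obtain
\[
\P\big(N(t)\le\ell,\ D(t)\ge e^{(m-\delta)t}\big)\le\exp(-ce^{\delta t}).
\]
This is summable in $t$. Lemma \ref{lem:root} and the Borel--Cantelli lemma give the lower bound, after letting $\delta\to0$.
\end{proof}

\end{document}
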